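\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf Asymptotic regularity of Bohmian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper the existence of the asymptotic velocity of the Bohmian trajectories is studied. For $N$ Schr\"odinger particles with long-range interactions, it is proved that this velocity exists almost surely, and has the quantum distribution, for every wave function in the domain of the Hamiltonian which produces no bound clusters. For one particle the last restriction is not needed. No spatial decay of the wave function is required. Bound clusters are treated for short-range and Coulomb forces, on a space of wave functions which is dense under a mild condition on threshold eigenfunctions. For free Dirac particles with a Schwartz wave function and a flat foliation, the asymptotic velocity exists almost surely if $N\le2$, and can fail to exist with positive probability if $N\ge3$. If the energies have definite signs, it exists for every $N$ and every foliation, flat or curved, and its distribution does not depend on the foliation.
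\end{abstract}

\section{Introduction}

In Bohmian mechanics a wave function determines a probability measure on a set of trajectories $k(t)$ in configuration space. Following Galvan \cite{galv}, this probability space will be called a \textit{Bohmian space}. It is \textit{asymptotically regular} if the asymptotic velocity
\begin{equation}\label{lim}
\eta_+(k):=\lim_{t\to\infty}\eta_t(k),\qquad \eta_t(k):=k(t)/t,
\end{equation}
exists almost surely. Galvan showed that in this case the distribution $S_+^\psi$ of $\eta_+$ equals the distribution $Q_+^\psi$ of the quantum asymptotic velocity operators. He deduced that for a relativistic system $S^\psi_+$ is the same for all the flat foliations of space-time.

The regularity of the Bohmian space is a hypothesis in \cite{galv}. The following four results about this hypothesis are proved here.

(a) Consider $N$ Schr\"odinger particles with short- or long-range pair and external potentials, and any $\psi$ in the domain of the Hamiltonian. On the set of velocities for which the interacting particles separate, the limit (\ref{lim}) exists with exactly the quantum probabilities. In particular the Bohmian space is regular if $N=1$, or if $\psi$ produces no bound clusters.

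(b) For short-range and Coulomb forces, regularity also holds on a linear space of wave functions containing superpositions of channels with bound clusters. This space is dense unless some subsystem has a threshold eigenfunction without any power decay.

(c) For free Dirac particles and a flat foliation, regularity holds for all Schwartz wave functions if and only if $N\le2$. The hypothesis can therefore fail in the relativistic example of \cite{galv}.

(d) If each Dirac particle has a definite sign of the energy, regularity holds for all Schwartz wave functions, all $N$, and all foliations by spacelike Cauchy surfaces, and always $S_+^\psi=Q_+^\psi$.

The main tool for (a) is proposition \ref{drift} in the appendix. It bounds the net displacement of a trajectory by a quantity which is \textit{quadratic} in the non-stationary part of the wave function, whereas the natural bound for the length of the trajectory is linear in that part. This allows us to use the propagation estimates of $N$-body theory, which are also quadratic.

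In the literature, regularity was proved by R\"omer, D\"urr and Moser \cite{rdm} for one particle. They assume a potential $O(|x|^{-4-\ep})$, no eigenvalue or resonance at zero, and a smooth, decaying wave function. D\"urr, Kolb, Moser and R\"omer \cite{dkmr} treat scattering states of non-interacting particles, and leave the interacting case open. Result (a) contains the statements of both papers about the limit (\ref{lim}). Those papers also estimate the instantaneous velocity, which is not done here. The analogous problem in stochastic mechanics was studied by Shucker \cite{shu} and Carlen \cite{carl}, and the use of $L^2$ estimates in place of pointwise ones goes back to Carlen. For one Dirac particle, Gaussian packets in one dimension are analyzed in \cite{npt}, and asymptotically straight or helical trajectories are derived non-rigorously in \cite{kt}.

The paper is organized as follows. Section \ref{s2} gives two convergence criteria for trajectory spaces. Section \ref{s3} describes the quantum systems. Results (a) and (b) are proved in section \ref{s4}, and results (c) and (d) in section \ref{s5}. Section \ref{s6} applies them to the covariant Bohmian space. The two estimates needed for (a) are proved in the appendix.

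\section{Trajectory spaces}\label{s2}

A trajectory space is a set of continuous trajectories with a probability measure $P$; the expectation is denoted by $\E$. Let $y(t)$, $t\ge1$, be a random continuous curve in $\R^d$, for example $y(t)=\eta_t(k)$. Assume that the law of $y(t)$ converges weakly to a probability measure $Q$ for $t\to\infty$. If $y$ converges almost surely, its limit has law $Q$ by dominated convergence; this is the argument of \cite{galv}.

A local version will be needed. We say that $y$ is \textit{regular in} an open set $O$ if, almost surely, either $y$ converges or it has no cluster point in $O$. In this case
\begin{equation}\label{loc}
P(\lim y \text{ exists and belongs to } A)=Q(A)\quad\text{for all Borel } A\subseteq O.
\end{equation}
In fact, for $f\in C_c(O)$ the variable $f(y(t))$ tends to $f(\lim y)$ when the limit exists and to $0$ otherwise, and dominated convergence applies again. In particular, if $Q(O)=1$ then $y$ converges almost surely.

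\textit{Two criteria.} Each of the following conditions implies regularity in $O$.
\begin{itemize}
\item[(C1)] For every $f\in C_c^\infty(O)$, $f(y(t))$ converges almost surely.
\item[(C2)] For every open ball $B$ with $\bar B\subset O$ there are random variables $\ep_T$, tending to $0$ almost surely for $T\to\infty$, such that $|y(b)-y(a)|\le\ep_T$ whenever $T\le a\le b$ and $y([a,b])\subset B$.
\end{itemize}
To see this, fix a countable base of balls of $O$, and for each ball a test function which is positive on it and zero elsewhere. A cluster point in $O$ which is not the limit makes one of these functions oscillate along $y$, against (C1). Under (C2), a curve which comes close to a cluster point in $B$ at a time when $\ep_T$ is small cannot leave $B$ any more, and it is then Cauchy.

\section{Quantum systems}\label{s3}

We set $\hbar=c=1$ and $\psi_t:=e^{-itH}\psi$, with $\|\psi\|=1$. The letter $C$ denotes constants which may change from line to line.

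\textit{Schr\"odinger particles.} Let $\X:=\R^{d}$, $d=3N$, with the scalar product $\sum m_i\,x_i\cdot y_i$. For a subspace $L$, let $x_L$ and $x^L$ be the projections of $x$ on $L$ and $L^\perp$. The Hamiltonian on $L^2(\X)$ is
\[
H=-\tfrac12\Delta+V,\qquad V(x)=\sum_M V_M(x^M),
\]
where $M$ runs over those planes $\{x_i=x_j\}$ and $\{x_i=0\}$ which carry a potential. We assume that $V_M=V^s_M+V^l_M$, with real $V_M^s\in L^2_{\rm loc}(\R^3)$ and $V_M^l\in C^1(\R^3)$, and that for some $\mu\in(0,1]$ and large $|r|$
\begin{equation}\label{pot}
|r|\,|V^s_M(r)|+|V^l_M(r)|+|r|\,|\na V^l_M(r)|\le C|r|^{-\mu}.
\end{equation}
Coulomb potentials are included. The domain $D(H)$ is the Sobolev space $H^2$, so $\psi_t$ is bounded in $H^2$ if $\psi\in D(H)$. The asymptotic velocity operators exist \cite{der}, \cite[Ch.~6]{dg}. Hence the law of $x/t$ under $|\psi_t|^2dx$ converges weakly to their spectral measure $Q^\psi_+$.

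Let $\LL$ be the family consisting of $\X$ and of all the intersections of the planes $M$. The sets
\[
O_L:=L\setminus\bigcup_{M\not\supseteq L}M,\qquad L\in\LL,
\]
form a partition of $\X$. The open set $O_\X$ consists of the velocities for which all the interactions die out. We write
\[
W:=-i\na-x/t .
\]

\textit{Channels.} In this paragraph and in theorem \ref{tb} we assume moreover that
\begin{equation}\label{coul}
\text{all } V^l_M=0,\quad\text{or}\quad \mu=1\text{ and } V_M^l(r)=c_M/|r| \text{ for large } |r|.
\end{equation}
In the first case we put $c_M=0$. A \textit{channel} consists of a subspace $L\in\LL$ and an eigenfunction $u$, with eigenvalue $E$, of the operator $H^L:=-\frac12\Delta+\sum_{M\supseteq L}V_M$ on $L^2(L^\perp)$. For $L=\X$ one takes $u=1$ and $E=0$. We call the channel \textit{localized} if $|x^L|^\delta u\in L^2$ for some $\delta\in(0,1)$. This is automatic if $E$ is not a threshold of $H^L$, because $u$ then decays exponentially \cite{fh}.

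Given a channel and $g\in C_c^\infty(O_L)$, put $I_L(y):=\sum_{M\not\supseteq L}c_M/|y^M|$ and
\begin{equation}\label{chan}
\phi_t(x):=t^{-\frac{\dim L}{2}}\,e^{i|x_L|^2/2t-iEt-iI_L(x_L/t)\log t}\,g(x_L/t)\,\chi(x^L/t)\,u(x^L).
\end{equation}
Here $\chi\in C^\infty_c(L^\perp)$ equals $1$ near $0$, and its support is so small that $\operatorname{supp}g+\operatorname{supp}\chi$ meets no plane $M\not\supseteq L$. This is the position-space asymptotics of the Dollard evolution in the channel. Asymptotic completeness \cite{ss,graf,der,dg} states that the limits $\lim_{t\to\infty} e^{itH}\phi_t$ exist and span a dense subspace of $L^2(\X)$. Let $\mathcal D$ be the space of the finite linear combinations of the limits which come from localized channels.

\textit{Dirac particles.} The relativistic system consists of $N$ free particles with masses $m_i>0$ and Hamiltonians $H_i=\alpha_i\cdot p_i+\beta_im_i$. Here $\psi$ is always a Schwartz function with values in $(\mathbb C^4)^{\otimes N}$, and $Q_+^\psi$ is the joint spectral measure of the operators $p_i/H_i$.

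For $v$ in the open unit ball $\mathbb B\subset\R^3$ let $\gamma:=(1-|v|^2)^{-1/2}$ and
\[
\Pi_\pm(v):=\tfrac12(1+\alpha\cdot v\pm\beta/\gamma),\qquad \Gamma(v):=\gamma(1-\alpha\cdot v)>0.
\]
The matrix $\Pi_\pm$ is the rank two projection on the spinors with energy sign $\pm$ and momentum $\pm m\gamma v$, that is, with velocity $v$. We have
\begin{equation}\label{alg}
\begin{aligned}
&\Pi_\pm(\alpha-v)\Pi_\pm=0,&&\Pi_\pm\Gamma\,\Pi_\pm=\gamma^{-1}\Pi_\pm,\\
&\Pi_+\Gamma\,\Pi_-=0,&&\Pi_+\Pi_-\Pi_+=|v|^2\Pi_+ .
\end{aligned}
\end{equation}
In fact, the anticommutator of $\alpha$ with $2\Pi_\pm-1$ is $2v$, which gives the first line. Next, $\Gamma\Pi_\pm=\pm\beta\Pi_\pm$, so $\Pi_+\Gamma\Pi_-$ equals both $\Pi_+\beta\Pi_-$ and its opposite. The last identity follows from $\Pi_-=\Pi_+-\beta/\gamma$.

For $v\in\mathbb B^N$ put $\om_i(v):=m_i/\gamma_i$. The stationary phase theorem \cite[Sec.~7.7]{hor}, applied to the Fourier representation of $\psi_t$, gives
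\begin{equation}\label{sp}
\psi_t(tv)=t^{-3N/2}\big[A(t\om(v),v)+O(t^{-1})\big],\quad A(\theta,v):=\sum_{\sigma\in\{\pm1\}^N}e^{-i\sigma\cdot\theta}a_\sigma(v),
\end{equation}
uniformly on compact subsets of $\mathbb B^N$. Up to a constant phase,
\begin{equation}\label{amp}
a_\sigma(v)=\Big(\bigotimes_i m_i^{3/2}\gamma_i^{5/2}\,\Pi_{\sigma_i}(v_i)\Big)\hat\psi(\sigma_1m_1\gamma_1v_1,\dots,\sigma_Nm_N\gamma_Nv_N).
\end{equation}
A change of variables shows that $Q_+^\psi$ has the density $\sum_\sigma|a_\sigma|^2$ on $\mathbb B^N$. Formula (\ref{amp}) can be inverted: any smooth compactly supported functions $a_\sigma$ with values in the ranges of $\bigotimes_i\Pi_{\sigma_i}(v_i)$ come from some $\hat\psi\in C_c^\infty$.

\section{Bohmian spaces}\label{s4}

Consider Schr\"odinger particles and let $\psi\in D(H)$. By a Bohmian space of $\psi$ we mean any trajectory space with two properties. First, $k(t)$ has the density $|\psi_t|^2$ for every $t$. Second, almost every trajectory is locally absolutely continuous and satisfies
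\[
\dot k(t)=\im\frac{\na\psi_t}{\psi_t}(k(t))\quad\text{for almost all } t.
\]
The usual Bohmian flow has these properties under the hypotheses of the global existence theorems \cite{bdgpz,tt}. For general $\psi\in D(H)$ such a space exists by the superposition principle \cite[Thm.~8.2.1]{ags}. Its uniqueness is not needed.

As in \cite{bdgpz,tt}, one can bound an expected total variation by an integral of the current. For $f\in C_c^\infty(\X)$ the guiding equation and the Schwarz inequality give
\begin{equation}\label{var}
\E\int_1^\infty\Big|\frac{d}{dt}f(\eta_t)\Big|dt\le\int_1^\infty\|\na f(x/t)\cdot W\psi_t\|\,\frac{dt}t .
\end{equation}
For a general $\psi$, scattering theory controls only the integral of the \textit{square} of such norms. This is why result (a) needs proposition \ref{drift}.

\begin{theo}\label{ta}
Assume (\ref{pot}) and let $\psi\in D(H)$. In every Bohmian space of $\psi$ the curve $\eta_t$ is regular in $O_\X$, and
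\[
P(\eta_+\text{ exists and belongs to }A)=Q^\psi_+(A)\quad\text{for all Borel }A\subseteq O_\X .
\]
If $Q_+^\psi(O_\X)=1$, or if $N=1$, the space is asymptotically regular and $S^\psi_+=Q^\psi_+$.
\end{theo}

\begin{proof}
We verify (C2). Let $\bar B\subset O_\X$, let $\chi\in C_c^\infty(O_\X)$ be real and equal to $1$ on $B$, and put $\zeta_t:=\chi(x/t)\psi_t$. Then
\begin{equation}\label{zeta}
(i\partial_t+\tfrac12\Delta)\zeta_t=V\zeta_t+\frac it\na\chi(x/t)\cdot W\psi_t+\frac1{2t^2}(\Delta\chi)(x/t)\psi_t ,
\end{equation}
and the right-hand side has norm $O(t^{-\mu})$.

For large $T$ and $t\in[T,2T]$ we make the pseudo-conformal change of variables
\[
s=-T^2/t,\qquad z=Tx/t,\qquad \varphi_s(z)=(t/T)^{d/2}e^{-i|x|^2/2t}\zeta_t(x).
\]
It is unitary, and it transforms $W$ into $-i(T/t)\na_z$ and $i\partial_t+\frac12\Delta_x$ into $(T/t)^2(i\partial_s+\frac12\Delta_z)$. Hence $\varphi_s$ is bounded in $H^2$ uniformly in $T$, and it solves the free equation on $[-T,-T/2]$ with an error of norm $O(T^{-\mu})$. As long as $\eta_t\in B$, the curve $Z(s):=T\eta_t$ satisfies $Z'=\im(\na\varphi_s/\varphi_s)(Z)$. On the set $TB$ the density of $Z(s)$ is $|\varphi_s|^2$.

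Divide $[-T,-T/2]$ into $O(T^{1-\mu/2})$ intervals of length at most $T^{\mu/2}$. By Duhamel's formula, on each of them $\varphi_s$ differs from a free solution by $O(T^{-\mu/2})$ in norm. So proposition \ref{drift} applies on each interval, with $q$ defined by $2^q\le T^{\mu/8}<2^{q+1}$. Adding the resulting bounds, we see that the variable
\[
\Lambda_T:=C\,2^qT^{-\mu/2}+\frac1T\int_{-T}^{-T/2}1_{TB}(Z(s))\,e(s,Z(s))\,ds
\]
bounds $|\eta_b-\eta_a|$ for every interval $[a,b]\subseteq[T,2T]$ on which $\eta_t$ stays in $B$. By (\ref{d2}),
\[
\E\Lambda_T\le CT^{-\mu/16}+C\int_T^{2T}\la\zeta_t,(|W|^{1/2}+|W|^2)\zeta_t\ra\frac{dt}t .
\]
By proposition \ref{prop}, the right-hand side is summable over $T=2^j$. The tails of the series $\sum_j\Lambda_{2^j}$ therefore tend to zero almost surely, which is (C2). Equation (\ref{loc}) now gives all the statements except the one for $N=1$.

If $N=1$ then $O_\X\supseteq\R^3\setminus\{0\}$. A continuous curve with no cluster point in this set tends either to $0$ or to infinity. The second case has probability zero, because the laws of $\eta_t$ converge to a probability measure.
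\end{proof}

The condition $Q^\psi_+(O_\X)=1$ holds whenever $Q^\psi_+$ is absolutely continuous, as in \cite{dkmr}. Under (\ref{coul}) it holds on the whole range of the wave operator of the channel $L=\X$. Thus it holds for all $\psi$ if there is no other channel, for example for Coulomb charges of equal sign.

Let us now prove result (b).

\begin{theo}\label{tb}
Assume (\ref{pot}) and (\ref{coul}). Then $\mathcal D\subset D(H)$, and every Bohmian space of a normalized $\psi\in\mathcal D$ is asymptotically regular, with $S^\psi_+=Q^\psi_+$. If all the channels are localized, $\mathcal D$ is dense.
\end{theo}

\begin{proof}
The last statement is asymptotic completeness.

Consider first a single function (\ref{chan}) in a localized channel. The norm of $u$ on $\{|x^L|>R\}$ is $O(R^{-\delta})$. The same is true of $\na u$. This follows from the identity $\la ju,(H^L-E)ju\ra=\frac12\|u\na j\|^2$ for a real cutoff $j$, since the potentials are infinitesimally form bounded.

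We claim that $\|(i\partial_t-H)\phi_t\|=O(t^{-1-\ep})$ for some $\ep>0$. There are three contributions:
\begin{itemize}
\item the Laplacian acting on $(e^{-iI_L\log t}g)(x_L/t)$ gives $O(t^{-2}\log^2t)$;
\item the derivatives of $\chi(x^L/t)$ give $O(t^{-1-\delta})$, by the tail bounds above;
\item on the support of $\phi_t$ we have $\sum_{M\not\supseteq L}V_M(x^M)-I_L(x_L)=O(t^{-1-\mu})+O(t^{-2}|x^L|)$, which gives $O(t^{-1-\mu})+O(t^{-1-\delta})$.
\end{itemize}
Hence the limit $\psi'=\lim e^{itH}\phi_t$ satisfies $\|\psi'_t-\phi_t\|=O(t^{-\ep})$. Since $\phi_t$ is bounded in $H^2$, we have $\psi'\in D(H)$, and by interpolation $\|\psi'_t-\phi_t\|_{H^1}=O(t^{-\ep/2})$.

Let $f\in C^\infty_c(\X)$ satisfy $f(y)=f(y_L)$ in a neighbourhood of $\operatorname{supp}g$. The component of $W\phi_t$ along $L$ has norm $O(t^{-1}\log t)$. On the support of $\phi_t$, the component of $\na f(x/t)$ along $L^\perp$ vanishes unless $|x^L|\ge t/C$, and there $W\phi_t$ has norm $O(t^{-\delta})$. Therefore
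\begin{equation}\label{rate}
\|\na f(x/t)\cdot W\psi'_t\|=O(t^{-\ep'})\quad\text{for some }\ep'>0 .
\end{equation}

Now let $\psi$ be a finite sum of such limits. Let $K_L\subset O_L$ be the union of the supports of the functions $g$ belonging to $L$. The sets $K_L$ are compact and disjoint; let $K$ be their union. Call $f\in C_c^\infty(\X)$ admissible if $f(y)=f(y_L)$ near $K_L$ for every $L$. Estimate (\ref{rate}) is preserved under sums, so by (\ref{var}) $f(\eta_t)$ converges almost surely for every admissible $f$.

Take first $f=1$ near $K$, with support in an arbitrarily small neighbourhood of $K$. By (\ref{chan}), $f(\eta_t)\to1$ in probability, and hence almost surely. So $\operatorname{dist}(\eta_t,K)\to0$ almost surely. Take next a map $F:\X\to\X$ with admissible components such that $F(y)=y_L$ near each $K_L$. Then $F(\eta_t)$ converges, and $\eta_t-F(\eta_t)\to0$ because $F$ is the identity on $K$.
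\end{proof}

These two theorems do not decide the case of an arbitrary $\psi\in D(H)$ which produces bound clusters when $N\ge2$. For such a $\psi$, theorem \ref{ta} gives convergence with probability at least $Q^\psi_+(O_\X)$.

\section{Relativistic Bohmian spaces}\label{s5}

\textit{Flat foliations.} For the foliation $\{t=\text{const}\}$ the guiding equation of the Dirac particles is $\dot k_i=\psi_t^\dagger\alpha_i\psi_t/\psi_t^\dagger\psi_t$. Almost all its solutions are global, and $k(t)$ has the density $|\psi_t|^2$ \cite{tt}. Any other flat foliation is reduced to this one by a Poincar\'e transformation. Such a transformation preserves the Schwartz class, and also the existence of $\eta_+$ \cite[Sec.~2]{galv}.

\begin{theo}\label{tc}
Consider $N$ free Dirac particles and a flat foliation.

(i) If $N\le2$, the Bohmian space of every Schwartz wave function is asymptotically regular, and $S^\psi_+=Q^\psi_+$.

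(ii) If $N\ge3$, for any positive masses there is a wave function with $\hat\psi\in C_c^\infty$ for which, with positive probability, $\eta_+$ does not exist.
\end{theo}

\begin{proof}
With $A$ as in (\ref{sp}) and $\Gamma_i=\Gamma(v_i)$ acting on the $i$-th spinor index, define the following functions of $(\theta,v)$:
\[
\rho:=A^\dagger A,\qquad f_i:=m_iA^\dagger\Gamma_iA,\qquad g_i:=A^\dagger(\alpha_i-v_i)A .
\]
Let $\la\cdot\ra$ denote the mean over $\theta$. By (\ref{alg}),
\begin{equation}\label{means}
f_i\text{ does not depend on }\theta_i,\qquad\la f_i\ra=\om_i\la\rho\ra,\qquad\la g_i\ra=0 .
\end{equation}
The open set $O:=\{v\in\mathbb B^N:\la\rho\ra>0\}$ has $Q^\psi_+(O)=1$. Since $\Gamma_i>0$, the functions $\rho$ and $f_i$ have the same zeros. So the zero set of $\rho(\cdot,v)$ is invariant under the translations of each $\theta_i$, and it is empty for $v\in O$.

Along a trajectory put $v(t):=\eta_t$ and $\theta_i(t):=t\om_i(v(t))=m_i(t^2-|k_i(t)|^2)^{1/2}$. Then $t\dot v_i=\dot k_i-v_i$ and $\dot\theta_i=m_i\gamma_i(1-v_i\cdot\dot k_i)$. For large $t$, as long as $v$ stays in a compact subset of $O$, equation (\ref{sp}) gives
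\begin{equation}\label{ode}
\dot\theta_i=\frac{f_i}\rho+O(t^{-1}),\qquad\dot v=\frac{g}{t\rho}+O(t^{-2}).
\end{equation}

(i) The case $N=1$ follows from the case $N=2$ applied to a product state. For $N=2$ we use the classical method of averaging to verify (C2) for a ball $B$ with $\bar B\subset O$. By (\ref{means}), the formulas
\[
\vartheta_1:=\int_0^{\theta_1}\frac{f_2}{\la f_2\ra}\,d\theta_1',\qquad\vartheta_2:=\int_0^{\theta_2}\frac{f_1}{\la f_1\ra}\,d\theta_2'
\]
define new angles on the torus, which depend smoothly on $v$. Put $\kappa:=f_1f_2/(\rho\la\rho\ra\om_1\om_2)$ and $G:=g/(\rho\kappa)$. Then (\ref{ode}) becomes
\[
\dot\vartheta=\kappa\,\om+O(t^{-1}),\qquad\dot v=\kappa G/t+O(t^{-2}).
\]
The mean of $G$ over $\vartheta$ is proportional to $\la g\ra=0$. So $G=\sum_{n\ne0}G_n(v)e^{in\cdot\vartheta}$, with coefficients decreasing rapidly in $C^1(\bar B)$. Let $\ep:=t^{-1/4}$ and
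\[
c:=\sum_{n\neq0}\frac{G_n(v)\,e^{in\cdot\vartheta}}{i\,n\cdot\om(v)+\ep}.
\]
We have $\om\cdot\na_\vartheta c=G-\ep c$. Moreover $c$, $\na_\vartheta c$ and $t\partial_tc$ are $O(\ep^{-1})$, and $\na_vc=O(\ep^{-2})$. Hence, while $v\in B$,
\[
\Big|\frac d{dt}\Big(v-\frac ct\Big)\Big|\le\frac{C\ep|c|}t+Ct^{-3/2}\le Ct^{-9/8}R(v)+Ct^{-3/2},
\]
where $R(v):=\sum_{n\ne0}\|G_n\|_\infty|n\cdot\om(v)|^{-1/2}$.

The image of Lebesgue measure under $v\mapsto\om(v)$ has a bounded density with bounded support. So $\int_B|n\cdot\om|^{-1/2}dv$ is bounded uniformly in $n\ne0$, and $R\in L^1(B)$. By (\ref{sp}) the density of $v(t)$ is bounded on $B$ uniformly in $t$. Therefore $\int_1^\infty t^{-9/8}(1_BR)(v(t))\,dt$ has finite expectation. Since also $c/t=O(t^{-3/4})$, condition (C2) holds, and (i) follows from (\ref{loc}).

(ii) We construct a wave function which locks three of the phases $\theta_i$ together. Choose $v^*\in\mathbb B^N$ such that $\om_1=\om_2=\om_3=:\om^*$ and all $|v_i^*|>1/2$. Near $v_i^*$ choose smooth unit spinors $e_i^\pm(v_i)$ in the ranges of $\Pi_\pm(v_i)$ with $(e_i^+)^\dagger e_i^-=1/2$. This is possible because $|\Pi_-e_i^+|=|v_i|$ by (\ref{alg}), and $\Pi_-$ has rank two.

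Consider the three vectors $\sigma$ with exactly one minus sign, located in one of the first three places. For these we take $a_\sigma=\bigotimes_ie_i^{\sigma_i}$, multiplied by a cutoff equal to $1$ near $v^*$. All the other $a_\sigma$ are zero. The normalization constant does not affect (\ref{ode}) and is omitted. Put
\[
\phi_1:=2(\theta_2-\theta_3),\qquad\phi_2:=2(\theta_3-\theta_1),\qquad\phi_3:=2(\theta_1-\theta_2)=-\phi_1-\phi_2 .
\]
Near $v^*$ the identities (\ref{alg}) give $f_i=\om_i(3+\frac12\cos\phi_i)$ for $i\le3$. Thus $f_i=\partial h/\partial\phi_i$, where
\[
h(\phi,v):=\sum_{i=1}^3\om_i(v)\big(3\phi_i+\tfrac12\sin\phi_i\big).
\]
By (\ref{ode}), $\dot\phi_1=2(f_2-f_3)/\rho+O(t^{-1})$, and cyclically. The leading terms cancel in $\sum f_i\dot\phi_i$. Therefore
\begin{equation}\label{adia}
|\dot h|+|\dot v|\le C/t
\end{equation}
as long as $v$ is near $v^*$ and $\phi$ stays in a fixed bounded set. This remains true if constant multiples of $2\pi$ with sum zero are first subtracted from the $\phi_i$.

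Let $\mathcal T$ be the triangle $\{\phi_1,\phi_2\ge0,\ \phi_1+\phi_2\le2\pi\}$. The function
\[
h(\phi,v^*)=2\om^*\sin\frac{\phi_1}2\,\sin\frac{\phi_2}2\,\sin\frac{\phi_1+\phi_2}2
\]
is positive inside $\mathcal T$ and zero on its boundary. So there are $b>0$, a disc $\mathcal T'\subset\mathcal T$ and a ball $U$ around $v^*$ such that, for $v\in U$, we have $h\ge2b$ on $\mathcal T'$ and $h\le b$ on $\partial\mathcal T$. Let $U'$ be a ball with closure in $U\cap\{\om_1\ne\om_2\}$, and consider the event
\[
E_T:=\{v(T)\in U'\text{ and }(\phi_1,\phi_2)(T)\in\mathcal T'\text{ modulo }2\pi\}.
\]
By (\ref{adia}) there is $\ep>0$, independent of large $T$, such that on $E_T$ the point $(\phi,v)$ cannot leave $\mathcal T\times U$ during $[T,(1+\ep)T]$. Put $D(t):=(\om_1-\om_2)(v(t))$. Since $2tD(t)$ differs from $\phi_3(t)$ by a constant, on $E_T$ we have
\begin{equation}\label{lock}
|(1+\ep)D((1+\ep)T)-D(T)|\le\pi/T,\qquad|D(T)|\ge\inf_{U'}|\om_1-\om_2|>0 .
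\end{equation}
If $D$ had a limit, the first inequality along a sequence $T\to\infty$ would force it to be zero, against the second. So a trajectory belonging to infinitely many of the events $E_T$, $T\in\mathbb N$, has no asymptotic velocity.

It remains to bound $P(E_T)$ from below. By (\ref{sp}), for large $T$ the density of $v(T)$ exceeds a positive constant on $U'$. We have $(\phi_1,\phi_2)(T)=2T(\om_2-\om_3,\om_3-\om_1)$, and the last vector has an absolutely continuous distribution under Lebesgue measure on $U'$. By the Riemann--Lebesgue lemma, under this measure $(\phi_1,\phi_2)(T)$ becomes uniformly distributed modulo $2\pi$. Hence $P(\limsup E_T)\ge\liminf P(E_T)>0$.
\end{proof}

For equal masses the wave function in (ii) can be taken antisymmetric. It suffices to choose distinct $v_i^*$ and a cutoff with small support, so that antisymmetrization does not change the $a_\sigma$ near $v^*$, apart from a constant factor.

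\textit{Arbitrary foliations.} A foliation $\FF$ is here a family of Cauchy surfaces $\Sigma_s=\{t=\tau(s,x)\}$, $s\in\R$, which fills Minkowski space, with $\tau$ smooth, $\partial_s\tau>0$ and $|\na\tau|<1$. No uniformity and no asymptotic flatness are assumed.

Let $\Psi$ be the multi-time wave function determined by $\psi$, evaluated at the points $(t_i,x_i)$ with $t_i=\tau(s,x_i)$. Let $n_i:=1-\alpha_i\cdot\na\tau(s,x_i)>0$. The hypersurface Bohm--Dirac model \cite{hyper} is defined by
\begin{equation}\label{hbd}
\rho_s=\Psi^\dagger n_1\cdots n_N\Psi,\qquad\frac{dx_i}{ds}=\frac{\partial_s\tau(s,x_i)}{\rho_s}\,\Psi^\dagger\alpha_i\prod_{l\ne i}n_l\,\Psi .
\end{equation}
The derivative $dt_i/ds$ is given by the same formula with $\alpha_i$ replaced by $1$. So the world lines are causal, and $t_i\to\pm\infty$ for $s\to\pm\infty$.

We use three standard facts. First, the restriction of a one-particle solution to $\Sigma_s$ is an isometry from $L^2(\R^3,\mathbb C^4)$ to the $L^2$ space with weight $n$ \cite{dim}. Second, $\rho_s$ satisfies the continuity equation of (\ref{hbd}) \cite{hyper}. The velocities are locally bounded, and by causality bounded sets remain bounded for finite $s$. So \cite[Thm.~1]{tt} gives almost sure global existence, and the configuration on $\Sigma_s$ has the density $\rho_s$. This defines the Bohmian space of $(\psi,\FF)$, with measure $P^{\psi,\FF}$. Third, for $N=1$ this space does not depend on $\FF$: it consists of the integral curves of the Dirac current, with the flux measure.

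Let $y(s):=(y_1(s),\dots,y_N(s))$, where $y_i(s):=x_i(s)/\max(t_i(s),1)$. This curve converges if and only if $\eta_+$ exists, and the limits coincide.

\begin{theo}\label{td}
Let $\psi$ be a Schwartz wave function of $N$ free Dirac particles, and let $\FF$ be any foliation.

(i) The law of $y(s)$ converges weakly to $Q^\psi_+$ for $s\to\infty$.

(ii) If $\operatorname{sgn}(H_i)\psi=\sigma_i\psi$ for all $i$, with $\sigma_i=\pm1$, then the Bohmian space of $(\psi,\FF)$ is asymptotically regular, and the law of $\eta_+$ is $Q^\psi_+$.
\end{theo}

\begin{proof}
(i) Let $f$ be bounded and continuous on $\R^3$. Let $F_s$ be the one-particle operator obtained by pulling back the multiplication by $f(x/\max(t,1))$ on $\Sigma_s$ through the isometry above. For a normalized one-particle Schwartz function $\chi$ we have $\la\chi,F_s\chi\ra=\E f(y(s))$. The one-particle space does not depend on $\FF$, so by theorem \ref{tc}(i) this tends to $\la\chi,f(p/H)\chi\ra$. Since $\|F_s\|\le\|f\|_\infty$, it follows that $F_s\to f(p/H)$ weakly.

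For $N$ particles, $\E\prod_if_i(y_i(s))$ is the expectation in $\psi$ of a tensor product of such operators. Weak convergence of uniformly bounded operators passes to tensor products. Taking $f_i(v)=e^{i\xi_i\cdot v}$ we obtain the convergence of the characteristic functions, and hence (i).

(ii) We verify (C1) for $y_1$ and $O=\mathbb B$; the other particles are treated in the same way. Let $f\in C_c^\infty(\mathbb B)$, and write $(t,x):=(t_1,x_1)$, $v:=x/t$, $n':=n_2\cdots n_N$ and $\Pi^\perp:=1-\Pi_{\sigma_1}(v)$. For $t>1$,
\[
\rho_s\,\frac d{ds}f(y_1)=\frac{\partial_s\tau(s,x)}t\,\na f(v)\cdot\Psi^\dagger(\alpha_1-v)\,n'\,\Psi .
\]
By the first identity in (\ref{alg}),
\[
|\Psi^\dagger(\alpha_1-v)\,n'\,\Psi|\le C\,|n'^{1/2}\Psi|\,|n'^{1/2}\Pi^\perp\Psi| .
\]
We integrate over $x_2,\dots,x_N$, and use the Schwarz inequality and the isometry in these variables. The result is at most $C\|\Phi(t,x)\|\,\|\Pi^\perp\Phi(t,x)\|$, where $\Phi(t,x):=(e^{-itH_1}\psi)(x,\cdot)$ and the norm is that of $L^2(\R^{3N-3})$. This bound does not involve the foliation. Since $\partial_s\tau\,ds\,dx=dt\,dx$, we obtain
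\[
\E\int_{t_1>1}\Big|\frac d{ds}f(y_1)\Big|ds\le C\int_1^\infty\frac{dt}t\int_{x/t\in\operatorname{supp}f}\|\Phi(t,x)\|\,\|\Pi^\perp\Phi(t,x)\|\,dx .
\]
The one-particle expansion (\ref{sp}) also holds for Hilbert space valued functions, as one sees by pairing with unit vectors. Only the sign $\sigma_1$ occurs, so $\Pi^\perp$ annihilates the leading term. Thus $\|\Phi\|=O(t^{-3/2})$ and $\|\Pi^\perp\Phi\|=O(t^{-5/2})$, and the inner integral is $O(t^{-1})$.

So $f(y_1)$ has almost surely finite variation, and (C1) holds. By (i) the limit law of $y_1$ gives mass one to $\mathbb B$, and by (\ref{loc}) $y_1$ converges almost surely. The joint law of the limits is given by (i).
\end{proof}

Part (i) also applies to the wave functions of theorem \ref{tc}(ii). For them the distribution of $k(t)/t$ converges to the quantum one, although a positive fraction of the trajectories has no asymptotic velocity.

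\section{The covariant Bohmian space}\label{s6}

In \cite[Sec.~5]{galv} a covariant probability space is built from the flat foliations, under the hypothesis of regularity. By theorem \ref{tc}, this hypothesis holds for all Schwartz wave functions exactly when $N\le2$. For the wave functions of theorem \ref{td}(ii), which form a Poincar\'e invariant class, the same construction works for every $N$ and can include all the foliations.

In fact, let $\mathbb A^\psi$ be the set of the trajectories which possess an asymptotic velocity and solve (\ref{hbd}) for some foliation. Let $\mathcal A^\psi$ be the $\sigma$-algebra generated on it by $\eta_+$. By theorem \ref{td}, all the measures $P^{\psi,\FF}$ induce on $\mathcal A^\psi$ the same measure
\[
\bar P^\psi(\eta_+\in A)=Q_+^\psi(A).
\]
A Poincar\'e transformation $g$, represented by $U_g$, maps the Bohmian space of $(\psi,\FF)$ onto that of $(U_g\psi,g\FF)$ \cite{hyper}. It acts on $\eta_+$ by the transformation law of velocities \cite{galv}. Therefore it maps $(\mathbb A^\psi,\mathcal A^\psi,\bar P^\psi)$ onto $(\mathbb A^{U_g\psi},\mathcal A^{U_g\psi},\bar P^{U_g\psi})$.

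\section*{Appendix}

The first proposition is a variant of known propagation estimates. The term $|W|^2$ is Graf's estimate \cite{graf}, and convex functions of linear growth are used for such estimates in \cite{yaf,der}. The passage to a fractional power follows \cite{der}. A proof is given because we need the exponent $1/2$ and no energy cutoff.

\begin{prop}\label{prop}
Assume (\ref{pot}). Let $\psi\in D(H)$, let $\chi\in C_c^\infty(O_\X)$ be real, and put $\zeta_t:=\chi(x/t)\psi_t$. Then
\[
\int_1^\infty\la\zeta_t,(|W|^{1/2}+|W|^2)\zeta_t\ra\frac{dt}t<\infty .
\]
\end{prop}

\begin{proof}
\textit{A convex function.} For small $\ep,\kappa>0$ put $r_L:=\ep\kappa^{\dim L}$ and
\[
G_0(y):=\max_{L\in\LL}\,(|y_L|^2+r_L)^{1/2}.
\]
A maximizing $L$ maximizes $r_L-|y^L|^2$, and comparison with $\X$ gives $|y^L|^2\le r_L$. So for small $\ep$ the maximizer is $\X$ in a neighbourhood of $\operatorname{supp}\chi$.

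If $|y^M|^2\le r_\X$, every maximizer $L$ is contained in $M$. Otherwise $L':=L\cap M$ would satisfy $|y^{L'}|^2\le C(|y^L|^2+|y^M|^2)\le2Cr_L$ and $r_{L'}\ge r_L/\kappa$, and for small $\kappa$ it would give a larger value. Hence in this neighbourhood of $M$ the function $G_0$ depends only on $y_M$.

The function $G_0$ is convex and Lipschitz, and $G_0-y\cdot\na G_0$ is bounded. Let $G$ be its convolution with a narrow mollifier. Then $G$ is convex, its Hessian $G''$ is positive definite on $\operatorname{supp}\chi$, and $G$ depends only on $y_M$ within a fixed distance of each $M$. Moreover $G-y\cdot\na G$ and all the derivatives of $G$ are bounded.

\textit{The term $|W|^2$.} Let $\Phi:=G+\frac12(\na G\cdot W+W\cdot\na G)$, with $G$ and its derivatives evaluated at $x/t$. Its expectation in $\psi_t$ is bounded by $C\|\psi\|^2_{H^1}$. If also $|x|\psi\in L^2$, then
\[
\frac d{dt}\la\Phi\ra=\frac1t\la W\cdot G''W\ra-\frac1{4t^3}\la\Delta^2G\ra+\sum_M\int V_M\operatorname{div}\big(\na G(x/t)|\psi_t|^2\big)dx .
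\]
In the term with $V_M$, the derivatives along $M$ integrate to zero. The rest is supported in $|x^M|\ge t/C$. For large $t$ it is $O(t^{-1-\mu})\|\psi\|_{H^1}^2$ by (\ref{pot}), after an integration by parts for $V^l_M$. Integrating in $t$ we get
\begin{equation}\label{gr}
\int_1^\infty\|\chi(x/t)W\psi_t\|^2\frac{dt}t\le C\|\psi\|_{H^1}^2 .
\end{equation}
By density this holds for all $\psi\in D(H)$. Since $\chi$ is arbitrary, both $\|W\zeta_t\|$ and $b(t):=\|\na\chi(x/t)\cdot W\psi_t\|$ are square integrable with respect to $dt/t$.

\textit{The term $|W|^{1/2}$.} Let $m:=(|W|^2+t^{-\mu})^{1/4}$ and $a(t):=\la\zeta_t,m\zeta_t\ra$. The free evolution conjugates $W$ to $-x/t$. So the free Heisenberg derivative of $m$ is
\[
-\frac1{4t}\,(2|W|^2+\mu t^{-\mu})\,m^{-3}\le-\frac\mu{4t}\,m .
\]
Let $\tilde\chi\in C_c^\infty(O_\X)$ equal $1$ on $\operatorname{supp}\chi$, and put $V_t:=\tilde\chi(x/t)\sum V_M^l$. Then $\|(V-V_t)\zeta_t\|$ and $\|\na V_t\|_\infty$ are $O(t^{-1-\mu})$. The kernel of $e^{-r|W|^2}$ has the modulus of the heat kernel, so $\|[e^{-r|W|^2},V_t]\|\le C\sqrt r\,\|\na V_t\|_\infty$. From $m=C\int_0^\infty(1-e^{-rm^4})r^{-5/4}dr$ we obtain $\|[m,V_t]\|=O(t^{-1-3\mu/4})$. Equation (\ref{zeta}) now gives
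\[
\dot a\le-\frac\mu{4t}\,a+\frac2t\,\|m\zeta_t\|\,b+Ct^{-1-\mu/2}.
\]
Since $m^2\le2m+|W|^2$ for $t\ge1$, it follows that
\[
\dot a\le-\frac\mu{8t}\,a+\frac Ct\big(b^2+\|W\zeta_t\|^2\big)+Ct^{-1-\mu/2}.
\]
As $a\ge0$, integration gives $\int_1^\infty a\,dt/t<\infty$. Finally $|W|^{1/2}\le m$.
\end{proof}

The second proposition expresses a fact familiar from the Stokes drift in water waves: a small wave makes a particle oscillate at first order, but transports it only at second order. The oscillation is removed by the near-identity changes of variable of averaging theory, one dyadic frequency band at a time. The denominators are regularized so that the nodes of the wave function do no harm.

\begin{prop}\label{drift}
Let $J$ be a compact interval and $q$ a positive integer. Let $s\mapsto\varphi_s$ be continuous from $J$ to $H^2(\R^d)$, with $\|\varphi_s\|_{H^2}\le A$. Suppose that for some $w\in L^2$
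\[
\|\varphi_s-e^{is\Delta/2}w\|\le\ep:=4^{-q}\quad\text{for all }s\in J .
\]
Put $v:=\im(\na\varphi_s/\varphi_s)$, with $v=0$ at the nodes. Then there is a Borel function $e\ge0$ on $J\times\R^d$ such that
\begin{equation}\label{d1}
|Z(b)-Z(a)|\le C2^q+\int_a^be(s,Z(s))\,ds
\end{equation}
for every absolutely continuous solution of $Z'=v(s,Z)$ on an interval $[a,b]\subseteq J$, and
\begin{equation}\label{d2}
\int e(s,z)|\varphi_s(z)|^2dz\le C2^{-q/2}+C\int(|\xi|^{1/2}+|\xi|^2)|\hat\varphi_s(\xi)|^2d\xi
\end{equation}
for all $s\in J$. The constant $C$ depends only on $d$ and $A$.
\end{prop}

\begin{proof}
\textit{Frequency bands.} For $-q\le n\le q$ put $\lambda_n:=2^{-n}$ and $\delta_n:=2^{-|n|/2}$. Fix a smooth function $p$ with values in $[0,1]$, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Let $P_n$ be the Fourier multiplier $p(2^n\xi)$, so that $P_{n+1}P_n=P_{n+1}$. Define
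\[
w_n:=P_ne^{is\Delta/2}w,\qquad b_n:=w_n-w_{n+1},\qquad a_n:=-2i\na\Delta^{-1}b_n .
\]
These functions are smooth. The Fourier transform of $b_n$ is supported in $\lambda_n/4\le|\xi|\le\lambda_n$, and $\partial_sa_n=\na b_n$.

Let $\kappa_n(z):=\lambda_n^d(1+\lambda_n^2|z|^2)^{-(d+1)/2}$, and define the positive functions
\[
\nu_n:=\lambda_n^{-2}\,\kappa_n*|\na w_n|^2+\ep^2\kappa_n,\quad D_n:=|w_n|^2+\delta_n^{-2}\nu_n,\quad r_n:=(\nu_n/D_n)^{1/2}\le\delta_n .
\]
Each of the functions
\begin{gather*}
b_n,\quad\lambda_na_n,\quad\na a_n,\quad\lambda_n^{-1}\na w_n,\\
\lambda_n^{-1}\na w_{n+1},\quad\lambda_n^{-2}\na^2w_n,\quad\lambda_n^{-3}\na\Delta w_n
\end{gather*}
is the convolution of $\lambda_n^{-1}\na w_n$ with a kernel $\lambda_n^dK(\lambda_nz)$, where $K$ is a fixed matrix-valued Schwartz function. By the Schwarz inequality, each of them is bounded pointwise by $C\nu_n^{1/2}$. Since $|\na\kappa_n|\le C\lambda_n\kappa_n$, $\kappa_n*\kappa_n\le C\kappa_n$ and $\kappa_{n+1}\le C\kappa_n$, we deduce
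\[
\lambda_n^{-1}|\na\nu_n|+\lambda_n^{-2}|\partial_s\nu_n|+\nu_{n+1}\le C\nu_n .
\]
Using $r_n\le\delta_n\le1$, this gives
\begin{equation}\label{den}
\lambda_n^{-1}|\na D_n|+\lambda_n^{-2}|\partial_sD_n|+|D_{n+1}-D_n|\le C\,(r_n/\delta_n)\,D_n .
\end{equation}
In particular $|\na\log r_n|\le C\lambda_n$. Thus $r_n$ changes at most by a bounded factor over distances $O(\lambda_n^{-1})$.

\textit{Correctors.} Define
\[
u_n:=\frac{\im(\bar w_n\na w_n)}{D_n},\qquad c_n:=\frac{\im(\bar w_na_n)}{D_n}.
\]
The bounds above imply
\begin{equation}\label{cor}
\lambda_n^{-1}|u_n|+\lambda_n^{-2}|\na u_n|+\lambda_n|c_n|+|\na c_n|\le Cr_n .
\end{equation}
Since $\partial_sa_n=\na w_n-\na w_{n+1}$, the terms of first order cancel in $R_n:=u_n-\partial_sc_n-u_{n+1}$. Explicitly,
\[
R_n=\frac{\im(\bar b_n\na w_{n+1})-\im(a_n\,\partial_s\bar w_n)+u_{n+1}(D_{n+1}-D_n)+c_n\,\partial_sD_n}{D_n}.
\]
By (\ref{den}) and (\ref{cor}), $|R_n|\le C(\lambda_n/\delta_n)(r_n^2+r_{n+1}^2)$.

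\textit{Proof of (\ref{d1}).} Put $Z_{-q}:=Z$ and $Z_{n+1}:=Z_n-c_n(s,Z_n)$ for $n<q$. By (\ref{cor}), $|Z_n-Z|\le C\lambda_n^{-1}$. The defects $E_n:=Z_n'-u_n(s,Z_n)$ satisfy
\[
E_{n+1}=E_n-\big((E_n+u_n)\cdot\na\big)c_n+R_n+u_{n+1}(s,Z_n)-u_{n+1}(s,Z_{n+1}),
\]
where $u_n$, $\na c_n$ and $R_n$ are evaluated at $(s,Z_n)$. On the segment from $Z_n$ to $Z_{n+1}$, the functions $r_n$ and $r_{n+1}$ are comparable with their values at $Z$. Therefore
\[
|E_{n+1}|\le(1+C\delta_n)|E_n|+C(\lambda_n/\delta_n)(r_n^2+r_{n+1}^2)(s,Z).
\]
The product $\prod(1+C\delta_n)$ is bounded independently of $q$. Since $E_{-q}=(v-u_{-q})(s,Z)$ and $|u_q|\le C2^{-q}$, we obtain $|Z_q'|\le e(s,Z)$, where
\[
e:=C\Big(2^{-q}+|v-u_{-q}|+\sum_{n=-q}^q\frac{\lambda_n}{\delta_n}\,r_n^2\Big).
\]
Together with $|Z_q-Z|\le C2^q$, this proves (\ref{d1}).

\textit{Proof of (\ref{d2}).} We have $r_n^2|\varphi_s|^2\le2\nu_n+2|\varphi_s-w_n|^2$. The function $w_n-P_n\varphi_s$ has norm at most $\ep$ and frequencies at most $\lambda_n$. Hence
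\[
\int r_n^2|\varphi_s|^2dz\le C\int\min\big(1,|\xi|^2/\lambda_n^2\big)|\hat\varphi_s|^2d\xi+C\ep^2 .
\]
Since $\lambda_n/\delta_n=\max(\lambda_n^{1/2},\lambda_n^{3/2})$, summing geometric series gives
\[
\sum_n\frac{\lambda_n}{\delta_n}\min\big(1,|\xi|^2/\lambda_n^2\big)\le C(|\xi|^{1/2}+|\xi|^2),\qquad\ep^2\sum_n\frac{\lambda_n}{\delta_n}\le C2^{-q}.
\]

It remains to estimate the term $|v-u_n|$ with $n=-q$. We use the identity
\[
|\varphi_s|^2(v-u_n)=\im(\bar\varphi_s\na\varphi_s-\bar w_n\na w_n)+u_n\big(D_n-|\varphi_s|^2\big).
\]
The $H^2$ bound gives $\|\varphi_s-w_n\|_{H^1}\le C2^{-q}$ and $\delta_n^{-2}\int\nu_n\,dz\le C2^{-q}$. So the first term and the function $D_n-|\varphi_s|^2$ are both $O(2^{-q})$ in $L^1$. By (\ref{cor}), $|u_n|\le C\lambda_n\delta_n=C2^{q/2}$. The right-hand side is therefore $O(2^{-q/2})$ in $L^1$, which completes the proof.
\end{proof}

\end{document}
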